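\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\TL}{\mathcal T}
\newcommand{\LL}{\mathscr L}
\newcommand{\CC}{\mathscr C}
\newcommand{\g}{\gamma}
\newcommand{\vth}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\re}{Re}

\title{Symmetry and symmetry breaking of thin elastic torus knots}
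\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bending energy, ropelength, elastic knots, self-contact, symmetry}

\begin{document}

\begin{abstract}
We determine the minimizers of the bending energy among trefoils, and among all $(2,b)$-torus knots, of small but positive thickness. The minimizer is unique up to rigid motions, has the dihedral symmetry $D_b$, is real-analytic, and touches itself along a single closed curve. In contrast, for $a\ge5$ and large $b$ we prove that no thin minimizing $(a,b)$-torus knot has the $b$-fold symmetry of its knot class.
\end{abstract}

\maketitle
\setcounter{tocdepth}1
\tableofcontents

\section{Introduction}\label{sec:intro}

Gerlach, Reiter, and von der Mosel \cite{GRM} model a springy wire of tame knot type $\mathcal K$ by a minimizer of the total energy
\begin{equation}\label{eq:total}
E_\vth:=E+\vth\mathcal R,\qquad\vth>0,
\end{equation}
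in the class $\CC(\mathcal K)$ of unit speed embeddings in $W^{2,2}(\R/\Z,\R^3)$ that represent $\mathcal K$. Here $E(\g)=\int_\g\kappa^2\,ds$ is the bending energy, and the ropelength $\mathcal R=\LL/\triangle$ is length divided by thickness. Minimizers exist for every $\vth>0$ \cite[Theorem~2.1]{GRM}. Their limits as $\vth\to0$ are called \emph{elastic knots}. For the torus knot classes $\TL(a,b)$, where $2\le a<b$ are coprime, these limits are known, as a special case of the recent solution of a conjecture of Gallotti and Pierre-Louis \cite{GPL}.

\begin{theorem*}[\cite{GRM} for $a=2$; Reiter--von der Mosel \cite{RvM} and Miura \cite{Miura}]
The only elastic knot for $\TL(a,b)$ is the $a$-fold covered circle.
\end{theorem*}

The limit curve is no longer a knot. It does not depend on $b$, and it does not show how the strands wind or where they touch. This information is carried by the minimizers for positive $\vth$. As explained in \cite[Introduction]{GRM}, their shape and even their regularity are hard to access because the set of self-contact is unknown.

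\subsection*{Symmetric configurations}
Palais's principle \cite{Palais} produces critical knots of prescribed symmetry for many energies \cite{KK,CEFM,GvM}, but it cannot tell whether they are minimal. Gilsbach, Reiter, and von der Mosel \cite{GiRM} applied it to \eqref{eq:total}, with a tangent-point energy in place of $\mathcal R$. Their $D_2$-symmetric critical trefoils converge to two tangent circles forming a figure-eight, and not to the doubly covered circle. For $\TL(a,b)$ they expect the symmetry $D_b$ to give the same limit as free minimization \cite[Section~6.3]{GiRM}.

This raises the question whether the minimizing knots themselves are symmetric. Global minimizers of self-avoiding energies have been identified for the unknot \cite{ACFGH} and for some links \cite{CKS,AMN}. We are not aware of any non-trivial knot class in which the minimizer of such an energy has been proved to be unique, or symmetric.

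\subsection*{Uniqueness results}
Our main theorem answers the question for the trefoil $\TL(2,3)$ and all other two-strand torus knots. Its last part refers to a function $u_*:\R/4\pi\Z\to\C$ with $|u_*|\equiv1$ and to a constant $Q_*>0$. Both depend only on $b$ and are constructed in Section~\ref{sec:limit}.

\begin{theorem}[Thin elastic $(2,b)$-torus knots]\label{thm:main}
For every odd $b\ge3$ there is $\vth_0>0$ such that the following holds for $0<\vth<\vth_0$.
\begin{enumerate}
\item[\rm(i)] Up to rigid motions and reparametrization, $E_\vth$ has exactly one minimizer $\Gamma_\vth$ in $\CC(\TL(2,b))$.
\item[\rm(ii)] $\Gamma_\vth$ is $D_b$-symmetric: it is invariant under the rotation by $2\pi/b$ about an axis, and under the rotation by $\pi$ about a line meeting this axis orthogonally.
\item[\rm(iii)] $\Gamma_\vth$ is real-analytic. Each of its points is an endpoint of exactly one doubly critical chord of length $2\triangle[\Gamma_\vth]$. The midpoints of these chords, where the wire touches itself, form an unknotted, embedded, real-analytic closed curve.
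\item[\rm(iv)] Let $\delta:=(\vth/(8\pi Q_*))^{1/3}$. Then $\Gamma_\vth$ is similar to a curve $((1+r)\cos t,(1+r)\sin t,z)$ with $r+iz=\delta u_*+o(\delta)$ in $W^{2,2}(\R/4\pi\Z)$, and
\[
\triangle[\Gamma_\vth]=\frac{\delta}{4\pi}+o(\delta),\qquad E(\Gamma_\vth)=16\pi^2(1+Q_*\delta^2)+o(\delta^2).
\]
\end{enumerate}
\end{theorem}

The same curves solve the problem for an impenetrable wire of given radius.

\begin{corollary}[Prescribed thickness]\label{cor:thick}
Let $b\ge3$ be odd and $\tau>0$ sufficiently small. Up to rigid motions and reparametrization, $E$ has exactly one minimizer in $\{\g\in\CC(\TL(2,b)):\triangle[\g]\ge\tau\}$. It is one of the knots $\Gamma_\vth$, and its energy is $16\pi^2+256\pi^4Q_*\tau^2+o(\tau^2)$.
\end{corollary}

Euler--Lagrange equations for rods with self-contact were derived by Schuricht and von der Mosel \cite{SvM}. Equilibria of knotted rods with contact along curves were computed by Coleman and Swigon \cite{CS} and by Starostin and van der Heijden \cite{SH}. In Theorem~\ref{thm:main} neither the symmetry nor the form of the contact set is assumed, and minimality is global.

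\subsection*{Loss of symmetry}
Every class $\TL(a,b)$ has $D_b$-symmetric representatives arbitrarily close to the $a$-fold circle. Nevertheless, Theorem~\ref{thm:main}~(ii) fails for wires with more strands.

\begin{theorem}[Symmetry breaking]\label{thm:breaking}
For every $a\ge5$ there is $b_0$ with the following property. If $b\ge b_0$ is coprime to $a$ and $\vth<\vth_0(a,b)$, then no minimizer of $E_\vth$ in $\CC(\TL(a,b))$ is invariant under a rotation of order $b$. If in addition $b$ is prime, the symmetry group of each minimizer has at most two elements.
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:prelim} places all minimizers within distance $O(\vth^{1/3})$ of the covered circle. This is a quantitative version of the argument in \cite{RvM}. After a blow-up, the difference of two strands solves a fourth-order problem for plane curves winding around a disk. A reduction of this kind was used for open knots, in a formal expansion, by Clauvelin, Audoly, and Neukirch \cite{CAN}.

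In our case the limit energy is indefinite and anisotropic, and the constraint is not convex. Section~\ref{sec:limit}, the core of the paper, solves this problem globally by means of a calibration. Section~\ref{sec:unique} carries uniqueness over to positive thickness with a second-order argument of the type used in semi-infinite programming \cite{BS}. The contact set is determined in Section~\ref{sec:contact}, and Theorem~\ref{thm:breaking} is proved in Section~\ref{sec:breaking}. Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Thickness and total curvature}
A chord is \emph{doubly critical} if it is perpendicular to the curve at both ends. Curves of positive thickness are embedded and of class $C^{1,1}$. For such curves we use two facts from \cite{LSDR,CKS}.
\begin{itemize}
\item[(T1)] $\triangle[\g]$ is the smaller of $1/\|\kappa\|_{L^\infty}$ and half the length of the shortest doubly critical chord.
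\item[(T2)] Points at arclength distance $l$ are at least $2\triangle\sin\min\{l/(2\triangle),\pi/2\}$ apart.
\end{itemize}
The bridge index of $\TL(a,b)$ is $a$ \cite{Schubert}. By Milnor's theorem \cite{Milnor}, every regular $W^{2,2}$-knot in this class therefore satisfies
\begin{equation}\label{eq:milnor}
\tfrac12(E+\LL)\ge(\LL E)^{1/2}\ge\TC:=\int_\g\kappa\,ds\ge2\pi a .
\end{equation}
Up to scaling, minimizing $E_\vth$ is the same as minimizing the scale-invariant energy $S_\vth:=\LL E+\vth\mathcal R$.

\subsection{Closed braids near a circle}
Let $\T:=\R/2\pi a\Z$. We write $\mean f$ for the mean value over $\T$, and $\|\cdot\|$ for the $W^{2,2}$-norm. We identify $\C$ with $\R^2$, with scalar product $\cdot$\,. For small $w=r+iz:\T\to\C$ set
\[
\g_w(t):=\big((1+r(t))\cos t,\ (1+r(t))\sin t,\ z(t)\big).
\]
We fix the handedness so that $w=\eps e^{ibt/a}$ represents $\TL(a,b)$; mirror images are obtained by reflection. Let $X\subset W^{2,2}(\T,\C)$ consist of the functions whose Fourier coefficients at the frequencies $0$ and $\pm1$ vanish. Define
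\begin{align*}
Q(w)&:=\mean{(r''+r)^2+z''^2-z'^2},\\
\mathcal S_\delta(W)&:=\delta^{-2}\big[(2\pi a)^{-2}\LL(\g_{\delta W})E(\g_{\delta W})-1\big].
\end{align*}

\begin{lemma}[Expansion of the bending energy]\label{lem:expansion}
As $\delta\to0$, we have $\mathcal S_\delta\to Q$ in $C^2$ on bounded subsets of $X$.
\end{lemma}

\begin{proof}
The integrands of $\LL(\g_w)$ and $E(\g_w)$ are polynomials of degree at most two in $w''$ whose coefficients are analytic in $(w,w')$. Both functionals are thus smooth near $0$, and it suffices to find the second-order Taylor polynomial of $\LL E$ for smooth $w\in X$.

To first order, $\kappa=1-(r''+r)$. The unit tangent has latitude $\mu$ and longitude $\phi$, where $\mu=z'$ to first order and $\phi'=1$ to order zero. Its speed is $\phi'+\frac12(\mu'^2-\mu^2)$ to second order. Hence, to second order,
\[
\tfrac12(E+\LL)=\TC+\tfrac12\int(\kappa-1)^2ds=2\pi a\big(1+\tfrac12Q(w)\big).
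\]
Since $\mean r=0$, we have $E-\LL=O(\|w\|^2)$. Now use $4\LL E=(E+\LL)^2-(E-\LL)^2$.
\end{proof}

Let $K_\delta$ be the set of pairs $(t,s)\in\T^2$ with $|s-t-2\pi m|\le\delta^{3/2}$ for some $m\in\{1,\dots,a-1\}$. With $\ell:=\LL(\g_{\delta W})/(2\pi a)$ and $R:=\re W$, put
\begin{equation}\label{eq:G}
\begin{split}
G_\delta(W;t,s)&:=\frac{|\g_{\delta W}(t)-\g_{\delta W}(s)|^2}{4\delta^2\ell^2}\\
&\phantom{:}=\frac{|W(t)-W(s)|^2+4\delta^{-2}(1+\delta R(t))(1+\delta R(s))\sin^2\frac{s-t}2}{4\ell^2},
\end{split}
\end{equation}
and $d_\delta(W):=\min_{K_\delta}G_\delta(W;\cdot)^{1/2}$. As a function of $W$,
\begin{equation}\label{eq:Gconv}
G_\delta(W;t,s)-\tfrac14|W(t)-W(t+2\pi m)|^2\to0\quad\text{in $C^2$ on bounded sets,}
\end{equation}
uniformly for $(t,s)\in K_\delta$.

\begin{lemma}[Thickness of thin braids]\label{lem:thickness}
Let $\|W\|\le N$ and let $\delta$ be small in terms of $N$. Then $\triangle[\g_{\delta W}]\le\delta\ell d_\delta(W)$. If also $\|W''\|_{L^\infty}\le N$, then equality holds, and the shortest doubly critical chords correspond exactly to the minimum points of $G_\delta(W;\cdot)$ on $K_\delta$.
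\end{lemma}

\begin{proof}
Fix $t$ and $m$, and let $s$ minimize \eqref{eq:G} subject to $|s-t-2\pi m|\le1$. Comparison with $s=t+2\pi m$, using the bound on $W'$, gives $|s-t-2\pi m|\le C\delta^2$. Hence the minimum of \eqref{eq:G} over all these strips is attained in the interior of $K_\delta$, at doubly critical pairs.

No pair with $0<|s-t|\le1$ is doubly critical, and all remaining chords are longer than $1/2$. If $\|W''\|_{L^\infty}\le N$, then $\kappa\le2$. The claims follow from (T1).
\end{proof}

\subsection{Location of minimizers}
The comparison curves in the next proof go back to \cite{GRM}. The idea of using free variations that are smaller than the thickness is taken from \cite{RvM}.

\begin{proposition}[Minimizers are thin braids]\label{prop:location}
Fix $\Theta>0$ and let $\vth=\Theta\delta^3$. There is $N$ such that, for small $\delta$, every minimizer of $E_\vth$ in $\CC(\TL(a,b))$ is, up to reparametrization and an orientation-preserving similarity, of the form $\g_{\delta W}$ with
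\[
W\in X,\qquad\|W\|\le N,\qquad d_\delta(W)\ge1/N .
\]
\end{proposition}

\begin{proof}
Scale the minimizer $\g$ to length $2\pi a$ and parametrize it by arclength on $\T$. Lemmas~\ref{lem:expansion} and~\ref{lem:thickness}, applied to $W=e^{ibt/a}$, give $S_\vth(\g)\le(2\pi a)^2+C\delta^2$. Write $F:=\frac12(E+\LL)$. By \eqref{eq:milnor},
\[
F(\g)\le2\pi a+C\delta^2,\qquad\int(\kappa-1)^2ds\le C\delta^2,\qquad\triangle[\g]\ge\delta/C .
\]
By (T2), $|\g(t)-\g(s)|\ge c\delta|t-s|_\T$. So there is $c'>0$ such that $\g+\eps h$ is regular and embedded whenever $\|h\|\le1$ and $|\eps|\le c'\delta$. These curves are isotopic to $\g$, whence $F(\g+\eps h)\ge2\pi a$. The second derivative of $F$ is bounded along them. Taking $\eps=\pm c'\delta$ we find $|DF(\g)h|\le C\delta$. Now
\[
DF(\g)h=\int\g''\cdot h''+\tfrac12(1-3\kappa^2)\,\g'\cdot h'\,dt
\]
and $\|\kappa^2-1\|_{L^1}\le C\delta$. Therefore $|\int\g''\cdot h''-\g'\cdot h'\,dt|\le C\delta\|h\|$ for all $h$.

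For $k\in\frac1a\Z\setminus\{0,\pm1\}$, the number $|k^4-k^2|$ is comparable to $1+k^4$. Thus the part $\g^0=\mathbf c+\mathbf a\cos t+\mathbf b\sin t$ of the Fourier series of $\g$ satisfies
\begin{equation}\label{eq:fourier}
\|\g-\g^0\|\le C\delta .
\end{equation}
Since $|\g'|=1$, the vectors $\mathbf a,\mathbf b$ are orthonormal up to $O(\delta)$. After a rigid motion we can use the polar angle as parameter, and we obtain $\g=\g_w$ with $\|w\|\le C\delta$.

The six real Fourier coefficients of $w$ at the frequencies $0,\pm1$ are integrals of smooth one-forms along $\g$. At the circle, infinitesimal translations, tilts, and dilations change $r$ and $z$ by arbitrary combinations of $1,\cos t,\sin t$. By the implicit function theorem, a similarity within $O(\delta)$ of the identity achieves $w\in X$. The bound on $d_\delta$ follows from Lemma~\ref{lem:thickness}.
\end{proof}

\section{The limit problem for two strands}\label{sec:limit}

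In Sections~\ref{sec:limit}--\ref{sec:contact} we take $a=2$, $b\ge3$ odd, and $\omega:=b/2$. A function $u$ is \emph{antiperiodic} if $u(t+2\pi)=-u(t)$. We call $u=r+iz\in W^{2,2}(\T,\C)$ \emph{admissible} if it is antiperiodic, $|u|\ge1$, and its argument increases by $b\pi$ on $[0,2\pi]$. The limit problem is to minimize $Q$ among admissible functions. Note that $Q$ is indefinite, since it is negative on $z=\cos(t/2)$. With the matrix $M:=\operatorname{diag}(1,\frac12)$,
\begin{equation}\label{eq:QM}
Q(u)=\mean{|u''+Mu|^2-\tfrac14z^2}.
\end{equation}

We first construct the candidate. It runs along the unit circle, and its squared angular velocity $y$ is a function of the angle $\theta$. Dots denote derivatives with respect to $\theta$, and $\cc:=\cos2\theta$, $\sn:=\sin2\theta$.

\begin{lemma}[The angular velocity]\label{lem:ode}
There are a number $n$ and an even, $\pi$-periodic, analytic function $y>0$ such that $\int_0^\pi y^{-1/2}d\theta=\pi/\omega$ and
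\begin{equation}\label{eq:ode}
y\ddot y-\tfrac14\dot y^2=(y-n)\big(3y+3n-\tfrac32\big)+\tfrac12(y-1)\cc .
\end{equation}
Moreover, $y=n-\eta\cc+e$ with $\eta:=\frac{n-1}{20n-3}\in[0.029,0.05]$ and
\begin{equation}\label{eq:ebounds}
|n-\omega^2|\le0.003,\qquad|e|\le0.001,\qquad|\dot e|\le0.008,\qquad|\ddot e|\le0.01 .
\end{equation}
\end{lemma}

\begin{proof}
With $K:=6n-\frac32+3e+(\frac12-10\eta)\cc$, equation \eqref{eq:ode} becomes
\[
-y\ddot e+Ke=\big(\tfrac\eta2-7\eta^2\big)\cc^2-\eta^2\sn^2-\eta\sn\dot e-\tfrac14\dot e^2=:f .
\]
Consider pairs $(n,e)$, with $e\in C^1$ even and $\pi$-periodic, that satisfy the first three bounds in \eqref{eq:ebounds}. For these, $y\ge2.19$, $K\ge11.7$, $\max K\le1.04\min K$, and $|f|\le0.01$.

Let $\tilde e$ be the $\pi$-periodic solution of the linear equation $-y\ddot{\tilde e}+K\tilde e=f$. It is even. The maximum principle gives $|\tilde e|\le0.01/\min K<0.001$, and then $|\ddot{\tilde e}|\le0.0204/y<0.01$. Since $\dot{\tilde e}$ vanishes at $0$ and $\pi/2$, we get $|\dot{\tilde e}|\le0.01\pi/4<0.008$.

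The number $\bar y:=(\frac1\pi\int_0^\pi y^{-1/2}d\theta)^{-2}$ lies between the harmonic and the arithmetic mean of $y$. Hence
\[
n-0.003\le\big((n-0.001)^2-\eta^2\big)^{1/2}\le\bar y\le n+0.001,
\]
and $\tilde n:=n+\omega^2-\bar y$ is within $0.003$ of $\omega^2$. By Schauder's theorem the map $(n,e)\mapsto(\tilde n,\tilde e)$ has a fixed point. It has all the stated properties.
\end{proof}

Set $v:=\sqrt y$. Let $\theta_*$ solve $\theta_*'=v(\theta_*)$ with $\theta_*(0)=0$, and put
\[
u_*:=e^{i\theta_*},\qquad Q_*:=Q(u_*).
\]
Then $u_*$ is admissible, and
\begin{equation}\label{eq:sym}
u_*(t+2\pi/b)=-u_*(t),\qquad\overline{u_*(-t)}=u_*(t).
\end{equation}
The contact pressure will turn out to be $p_*:=p\circ\theta_*$, where
\begin{equation}\label{eq:p}
p:=(y-1)(y-\cos^2\theta)-2y\ddot y-\tfrac34\dot y^2-\tfrac14\sn\dot y .
\end{equation}
For antiperiodic $h$ let $Q_p(h):=Q(h)-\mean{p_*|h|^2}$. Finally, let $q:=Q(e^{i\omega t})=(b^2-4)(b^2-2)/16$.

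\begin{theorem}[Solution of the limit problem]\label{thm:limit}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Every admissible $u$ satisfies $Q(u)\ge Q_*$, with equality only for the translates $u_*(\cdot+t_0)$. Moreover, $96q/\pi^4\le Q_*\le q$.
\item[\rm(ii)] We have $p_*>0$ and $u_*''''+2Mu_*''+\re u_*=p_*u_*$. That is, $u_*$ lies in the kernel of $Q_p$.
\item[\rm(iii)] If $h$ is antiperiodic and $u_*\cdot h\equiv0$, then $Q_p(h)\ge0$, with equality only for $h\in\R u_*'$.
\end{enumerate}
\end{theorem}

The proof has three steps. We confine curves of low energy to a square, derive an identity for $Q(u)-Q_*$, and show that it has the right sign inside the square. Let
\[
m_3:=1.1,\qquad m_b:=1+b^2/50\quad\text{for }b\ge5 .
\]

\begin{lemma}[A priori bound]\label{lem:box}
If $u$ is admissible and $Q(u)\le q$, then $|r|,|z|\le m_b$ and $Q(u)\ge96q/\pi^4$.
\end{lemma}

\begin{proof}
Write $f_1:=z$ and $f_2:=r$. Let $Q_1:=\mean{z''^2-z'^2}$ and $Q_2:=\mean{(r''+r)^2}$, and let $q_j:=\frac12\omega^4(1-\omega^{-2})^j$. Then $q=q_1+q_2$ and $q_2\le q_1\le\frac95q_2$.

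\emph{Step 1: subdivision.} Fix $f=f_j$ and let $m:=\max|f|$. Because of the winding condition there are increasing points $t_i$, $i\in\Z$, with $t_{i+b}=t_i+2\pi$ and $(-1)^if(t_i)\ge1$. A maximum point of $|f|$ lies between two consecutive $t_i$, and $f$ has the same sign there as at one of them. Replace that one, modulo $2\pi$, by the maximum point. Then move each other $t_i$ in turn to a maximum point of $(-1)^if$ between its neighbours. Now $f'(t_i)=0$ for all $i$.

Let $I_i:=[t_{i-1},t_i]$ have length $\pi x_i$, so that $x_1+\dots+x_b=2$. Put $h_i:=|f(t_i)-f(t_{i-1})|\ge2$. Let $\mathsf E_i$ be the integral of the integrand of $Q_j$ over $I_i$.

Since $f'$ vanishes at the ends of $I_i$, we have $h_i=|\int_{I_i}(t-\bar t)f''dt|$, where $\bar t$ is the midpoint. Hence $\int_{I_i}f''^2\ge12h_i^2(\pi x_i)^{-3}$. If $x_i\le1$, the cosine expansion of $f$ on $I_i$ shows that $\mathsf E_i\ge(1-x_i^2)^j\int_{I_i}f''^2$. Therefore
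\begin{equation}\label{eq:interval}
\mathsf E_i\ge\frac{12}{\pi^3}h_i^2\psi_j(x_i),\qquad\psi_j(x):=x^{-3}(1-x^2)_+^j,
\end{equation}
unless $j=1$ and $x_i>1$. Both functions $\psi_j$ are convex and non-increasing on $(0,\infty)$.

\emph{Step 2: there is no long interval for $j=1$.} Suppose that $x_1>1$, say. Then the other $b-1$ numbers $x_i$ have sum less than $1$. Let $H:=h_0+h_2$, so that $H\ge h_1+2\ge4$. Consider the function on $[t_{-1},t_{b-1}]$ that equals $z'$ on $I_1$, equals $(h_1/H)z'$ on $I_0\cup I_2$, and vanishes elsewhere. It has mean zero, so Wirtinger's inequality gives $\mathsf E_1+(h_1/H)^2(\mathsf E_0+\mathsf E_2)\ge0$. Since $1-(h_1/H)^2\ge3/H$ and $h_0h_2\ge H$,
\[
\mathsf E_0+\mathsf E_1+\mathsf E_2\ge\frac3H\cdot2\sqrt{\mathsf E_0\mathsf E_2}\ge\frac{72}{\pi^3}\sqrt{\psi_1(x_0)\psi_1(x_2)}\ge\frac{72}{\pi^3}\psi_1\Big(\frac{x_0+x_2}2\Big).
\]
The last step holds because $\psi_1(x_0)\psi_1(x_2)=(1-(x_0+x_2)^2)P^{-3}+2P^{-2}+P^{-1}$ decreases in $P=x_0x_2$ when $x_0+x_2\le1$ is fixed. Adding the remaining intervals and using Jensen's inequality, we obtain
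\[
Q_1\ge\frac{18}{\pi^4}(b-1)\,\psi_1\Big(\frac1{b-1}\Big)=\frac{18}{\pi^4}(b-1)^2b(b-2).
\]
This exceeds $q$. For $b=3$ it is larger than $2.21$, while $q=2.1875$. For $b\ge5$ we have $288\pi^{-4}(b-1)^2b>1.8b^3>(b+2)(b^2-2)$. As $Q_2\ge0$, this contradicts $Q(u)\le q$. So \eqref{eq:interval} holds for all intervals.

\emph{Step 3: the amplitude.} Let $\Psi(s):=\psi_j(s/\omega)/\psi_j(1/\omega)$. Since $b\psi_j(1/\omega)=4q_j$, we get from \eqref{eq:interval} and Jensen's inequality
\[
\frac{\pi^4}{96}\frac{Q_j}{q_j}\ge\frac1b\sum_{i=1}^b\Big(\frac{h_i}2\Big)^2\Psi(\omega x_i)\ge1 .
\]
This proves $Q(u)\ge96q/\pi^4$. Since $Q_1+Q_2\le q_1+q_2$ and $\pi^4/96<1.0147$, it also shows that the left-hand side is at most $1.0147+\frac95\cdot0.0147<1.042$.

On the two intervals next to the maximum point, $(h_i/2)^2\ge\lambda:=(1+m)^2/4$. Let $s$ be the average of $\omega x_i$ over these two. On the other intervals estimate $\Psi$ by its tangent at $1$, which has slope $-\nu$ with $\nu=3+2j/(\omega^2-1)$. The result is
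\[
(\lambda-1)\Psi(s)+\big[\Psi(s)+\nu(s-1)\big]\le1+0.021b .
\]
The bracket is convex, with minimum $1$ at $s=1$. If it exceeds $1+0.021b$ at some $s_1>1$, then $s<s_1$, and hence $(\lambda-1)\Psi(s_1)\le0.021b$.

For $b=3$ we have $\Psi(s)=s^{-3}((9-4s^2)/5)_+^j$. If $j=1$, then $\nu=4.6$ and $\Psi(1.09)>0.655$, so we may take $s_1=1.09$. If $j=2$, then $\nu=6.2$ and $\Psi(1.07)>0.638$, so we may take $s_1=1.07$. In both cases $\lambda<1.1<1.05^2$, that is, $m<1.1$.

For $b\ge5$ take $s_1=\frac43+0.007b$. Then $s_1/\omega\le0.5474$ and $\Psi(s_1)\ge0.49s_1^{-3}$. Consequently
\[
\lambda-1\le0.043\,bs_1^3\le b\big(0.102+0.00161b+2\cdot10^{-6}b^3\big)\le\frac{b^2}{50}+\frac{b^4}{10^4}.
\]
This means $\lambda\le(1+b^2/100)^2$, that is, $m\le m_b$.
\end{proof}

For the second step we write $u=\rho e^{i\theta}$ and use the quantities
\begin{gather*}
\sigma:=\rho-1,\qquad\zeta:=\theta'-v(\theta),\qquad
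\alpha:=\tfrac32\dot y+\tfrac14\sn,\qquad\beta:=y-\tfrac12\ddot y-\tfrac14(3-\cc),\\
A:=2\beta\rho+\tfrac12\sigma-2\alpha^2,\qquad
B:=v\Big(2y-1-\tfrac52\ddot y-\frac{\alpha\dot y}{2y}\Big).
\end{gather*}
All functions of the angle are evaluated at the angle $\theta(t)$ of the competitor $u$, and not at $\theta_*(t)$.

\begin{lemma}[Calibration]\label{lem:calibration}
Let $u$ be antiperiodic and nowhere zero, with argument increasing by $b\pi$ on $[0,2\pi]$. Put $g:=e^{i\theta}$, $k:=(y-\frac i2\dot y)g-Mg$, and $Z:=u''+Mu+k$. Then
\begin{equation}\label{eq:identity}
Q(u)-Q_*=\mean{|Z|^2+2\beta\rho\zeta^2+(2B-v)\sigma\zeta+2\alpha\sigma'\zeta+2p\sigma-\tfrac14\sigma^2\sin^2\theta}.
\end{equation}
If $u$ is admissible, then
\begin{equation}\label{eq:lower}
Q(u)-Q_*\ge\mean{A\zeta^2+2B\sigma\zeta+2p\sigma-\tfrac9{16}\sigma^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
g\cdot Mg=\tfrac14(3+\cc),\quad ig\cdot Mg=-\tfrac14\sn,\quad ig\cdot M(ig)=\tfrac14(3-\cc),\quad|Mg|^2=\tfrac18(5+3\cc).
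\]
Hence $\dot k=(\alpha+i\beta)g$, and integration by parts gives $\mean{u''\cdot k}=-\mean{\alpha\sigma'\theta'+\beta\rho\theta'^2}$. By \eqref{eq:QM},
\[
Q(u)=\mean{|Z|^2+2\alpha\sigma'\theta'+2\beta\rho\theta'^2-2\rho\,Mg\cdot k-|k|^2-\tfrac14\rho^2\sin^2\theta}.
\]
Insert $\rho=1+\sigma$. Apart from $|Z|^2$, the terms without $\sigma$ add up to
\[
2\beta\theta'^2-y^2-\tfrac14\dot y^2+\cos^2\theta=2\beta\zeta^2+4\beta v\theta'-\big[2\beta y+y^2+\tfrac14\dot y^2-\cos^2\theta\big].
\]
By \eqref{eq:ode} the bracket equals the constant $3n^2-\frac32n-\frac12$. The mean of $4\beta v\theta'$ does not depend on $u$, because $\beta v$ is a $\pi$-periodic function of $\theta$.

In the terms with $\sigma$ use $\theta'=v+\zeta$ and $\mean{\alpha v\sigma'}=-\mean{\sigma\theta'\,\partial_\theta(\alpha v)}$. Direct substitution gives
\[
2\beta v-\partial_\theta(\alpha v)=B-\tfrac12v,\qquad\beta y-v\,\partial_\theta(\alpha v)-Mg\cdot k-\tfrac14\sin^2\theta=p .
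\]
This proves \eqref{eq:identity} up to an additive constant. The constant is correct because $Z$, $\zeta$, and $\sigma$ vanish for $u=u_*$.

Next, $g\cdot Z=\sigma''-\rho\theta'^2+y+\frac14(3+\cc)\sigma$. From $|Z+\frac14\sigma g|^2\ge0$ we obtain
\[
\mean{|Z|^2}\ge\mean{\tfrac12\sigma'^2+\tfrac12\sigma(\rho\theta'^2-y)-\tfrac1{16}(7+2\cc)\sigma^2}.
\]
If $\sigma\ge0$, then $\sigma(\rho\theta'^2-y)\ge\sigma(2v\zeta+\zeta^2)$. Also $\frac12\sigma'^2+2\alpha\sigma'\zeta\ge-2\alpha^2\zeta^2$. Inserting these estimates into \eqref{eq:identity} yields \eqref{eq:lower}.
\end{proof}

\begin{lemma}[Positivity inside the square]\label{lem:pointwise}
Let $\theta\in\R$ and $\rho\ge1$ satisfy $\rho|\cos\theta|\le m_b$ and $\rho|\sin\theta|\le m_b$. Then $\beta>0$, $A>0$, and
\begin{equation}\label{eq:pointwise}
2p>\tfrac9{16}\sigma+B^2\sigma/A .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $b=3$.} Here $|\eta-0.03|\le0.0003$, so \eqref{eq:ebounds} gives
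\[
|y-2.25+0.03\cc|\le0.005,\quad|\dot y|\le0.07,\quad|\ddot y-0.12\cc|\le0.012,\quad|\alpha|\le0.355 .
\]
It follows that
\[
2\beta-2\alpha^2\ge2.72+0.32\cc,\qquad0<B/v\le3.55-0.36\cc,
\]
and
\[
p\ge(1.245-0.03\cc)(1.745-0.53\cc)-0.54\cc-0.078\ge2.09-1.25\cc .
\]
Since $A\ge(2\beta-2\alpha^2)\rho$, we have $B^2\sigma/A\le\Phi(\cc)\,\sigma/\rho$ with
\[
\Phi(\cc):=\frac{(2.255-0.03\cc)(3.55-0.36\cc)^2}{2.72+0.32\cc}.
\]
This function is decreasing and convex on $[-1,1]$, with $\Phi(0)<10.5$ and $\Phi(-1)<14.6$. The hypothesis gives $\frac9{16}\sigma\le0.32$ and, by concavity of the square root,
\[
\frac\sigma\rho=1-\frac1\rho\le1-\frac1{1.1}\sqrt{\frac{1+|\cc|}2}\le0.358-0.266|\cc| .
\]
For $\cc\ge0$ the right-hand side of \eqref{eq:pointwise} is therefore at most $4.08-2.79\cc$. For $\cc\le0$ it is at most $0.32+(10.5+4.1|\cc|)(0.358-0.266|\cc|)\le4.08$. Both bounds are smaller than $4.18-2.5\cc\le2p$.

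\emph{The case $b\ge5$.} Now $y\ge6.19$, $|\dot y|\le0.108$, $|\ddot y|\le0.21$, and $|\alpha|\le0.412$. Moreover $\sigma\le\sqrt2\,m_b-1\le0.42+0.114y$. Hence $2\beta\ge2y-2.21$, and
\begin{align*}
A&\ge2y-2.55+(2y-1.71)\sigma\ge(2y+6.9)\sigma,\\
B^2&\le y(2y-0.47)^2\le4y^3-1.8y^2,\\
2p-\tfrac9{16}\sigma&\ge2(y-1)^2-0.84y-0.072-\tfrac9{16}\sigma\ge2y^2-5y+2 .
\end{align*}
The claim follows, since
\[
(2y^2-5y+2)(2y+6.9)-(4y^3-1.8y^2)=5.6y^2-30.5y+13.8>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(i) Let $u$ be admissible with $Q(u)\le q$. By Lemma~\ref{lem:box}, Lemma~\ref{lem:pointwise} applies at every point of $u$. The integrand in \eqref{eq:lower} equals
\[
A(\zeta+B\sigma/A)^2+\sigma\big(2p-\tfrac9{16}\sigma-B^2\sigma/A\big).
\]
So $Q(u)\ge Q_*$. Equality forces $\sigma=0$ and $\theta'=v(\theta)$, which means that $u$ is a translate of $u_*$. The choice $u=e^{i\omega t}$ gives $Q_*\le q$, and this also settles the case $Q(u)>q$. The lower bound on $Q_*$ comes from Lemma~\ref{lem:box}.

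(ii) Positivity is \eqref{eq:pointwise} for $\rho=1$. For $u=u_*+\eps h$ with $h$ antiperiodic, the right-hand side of \eqref{eq:identity} is $2\eps\mean{p_*u_*\cdot h}+O(\eps^2)$. This is the weak form of the equation.

(iii) Write $h=i\varphi u_*$ with $\varphi$ real and $2\pi$-periodic, and let $u_\eps:=e^{i\eps\varphi}u_*$. Since $|u_\eps|=1$, part (ii) gives
\[
Q(u_\eps)-Q_*=Q_p(u_\eps)=Q_p(u_\eps-u_*)=\eps^2Q_p(h)+O(\eps^3).
\]
By \eqref{eq:identity} the left-hand side is at least $2\mean{\beta\zeta^2}$, where $\zeta=\eps(\varphi'-\dot v(\theta_*)\varphi)+O(\eps^2)$. Thus $Q_p(h)\ge0$. Equality implies that $\varphi$ is a constant multiple of $v(\theta_*)=\theta_*'$, that is, $h\in\R u_*'$.
\end{proof}

\section{Uniqueness and symmetry at positive thickness}\label{sec:unique}

Let $\vth=8\pi Q_*\delta^3$, and fix $N>\|u_*\|$ as in Proposition~\ref{prop:location}. We split each $W\in X$ into its $2\pi$-periodic part $W^{\rm e}$ and its antiperiodic part $W^{\rm o}$. Then $Q(W)=Q(W^{\rm e})+Q(W^{\rm o})$. Moreover $Q(W^{\rm e})>0$ unless $W^{\rm e}=0$, because $W^{\rm e}$ contains only frequencies $|k|\ge2$.

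The curve $\g_{\delta W}$ is embedded if and only if $W^{\rm o}$ has no zeros. If the argument of $W^{\rm o}$ then increases by $b'\pi$ on $[0,2\pi]$, the curve is the closed two-braid with $b'$ half twists. By the classification of torus knots, it belongs to $\TL(2,b)$ if and only if $b'=b$. Let $\mathcal A$ be the set of all $W\in X$ with $\|W\|\le N$ that have this property. On $\mathcal A$ we study the relaxed energy
\[
\mathcal F_\delta(W):=\mathcal S_\delta(W)+2Q_*/d_\delta(W),
\]
which ignores the curvature term in (T1). By Lemma~\ref{lem:thickness},
\begin{equation}\label{eq:relax}
S_\vth(\g_{\delta W})\ge16\pi^2\big(1+\delta^2\mathcal F_\delta(W)\big),
\end{equation}
with equality for small $\delta$ if $\|W''\|_{L^\infty}$ stays bounded.

Both $\mathcal A$ and $\mathcal F_\delta$ are invariant under translations of $t$ and under $W\mapsto\overline{W(-\,\cdot)}$. These maps correspond to rotations of the curve. We call $W$ \emph{normalized} if none of its translates is closer to $u_*$ in $L^2$. In this case $\mean{W\cdot u_*'}=0$.

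\begin{theorem}[The relaxed minimizer]\label{thm:relaxed}
For small $\delta$, the energy $\mathcal F_\delta$ has exactly one normalized minimizer $W_\delta$ in $\mathcal A$. As $\delta\to0$, we have $W_\delta\to u_*$ in $W^{2,2}$, and $\|W_\delta''\|_{L^\infty}$ stays bounded.
\end{theorem}

We first deduce the results of the introduction from this theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(i), (ii), (iv)}]
By Proposition~\ref{prop:location}, any minimizer of $E_\vth$ is similar to $\g_{\delta W}$ for some normalized $W\in\mathcal A$. Equality holds in \eqref{eq:relax} for $W_\delta$. Hence $S_\vth(\g_{\delta W})\le S_\vth(\g_{\delta W_\delta})$ implies $\mathcal F_\delta(W)\le\mathcal F_\delta(W_\delta)$, and so $W=W_\delta$. This proves (i). Part (iv) follows from $\mathcal S_\delta(W_\delta)\to Q_*$ and $d_\delta(W_\delta)\to1$.

By \eqref{eq:sym}, the functions $W_\delta(\cdot+4\pi/b)$ and $\overline{W_\delta(-\,\cdot)}$ are normalized minimizers as well. So both equal $W_\delta$. Thus $\g_{\delta W_\delta}$ is invariant under the rotation by $4\pi/b$ about the third coordinate axis and under the rotation by $\pi$ about the first. As $b$ is odd, this is (ii).
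\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thick}]
If $\vth_j\to\vth\in(0,\vth_0)$, then $(\Gamma_{\vth_j})$ is a minimizing sequence for $E_\vth$. As in \cite[Theorem~2.1]{GRM}, after translations a subsequence converges weakly to a minimizer, and both $E$ and $\mathcal R$ are lower semicontinuous along it. Their weighted sum converges, so each of them does. By uniqueness, $\vth\mapsto\triangle[\Gamma_\vth]$ is therefore continuous. It tends to $0$ with $\vth$, so each small $\tau$ equals $\triangle[\Gamma_\vth]$ for some small $\vth$.

If $\triangle[\g]\ge\tau$ and $E(\g)\le E(\Gamma_\vth)$, then $\g$ minimizes $E_\vth$ and hence is congruent to $\Gamma_\vth$. The expansion of the energy follows from Theorem~\ref{thm:main}~(iv).
\end{proof}

The proof of Theorem~\ref{thm:relaxed} needs two lemmas. In them $W_\delta$ denotes an arbitrary choice of normalized minimizers, and $d:=d_\delta(W_\delta)$.

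\begin{lemma}[Convergence and contact measure]\label{lem:measure}
For small $\delta$ minimizers exist, and $W_\delta\to u_*$ in $W^{2,2}$. There is a positive measure $\mu_\delta$ on $K_\delta$ with the following properties.
\begin{enumerate}
\item[\rm(i)] It has mass $Q_*d^{-3}$, is supported in $\{G_\delta(W_\delta;\cdot)=d^2\}$, and is invariant under $(t,s)\mapsto(s,t)$.
\item[\rm(ii)] $W_\delta$ is a critical point in $X$ of $\Lambda_\delta:=\mathcal S_\delta-\int G_\delta(\,\cdot\,;t,s)\,d\mu_\delta(t,s)$.
\item[\rm(iii)] The first marginals $\nu_\delta$ of $\mu_\delta$ converge weakly to $p_*\,dt/4\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a minimizing sequence $d_\delta$ is bounded away from zero, so the winding of $W^{\rm o}$ is preserved in the $C^1$-limit. Existence follows from the weak lower semicontinuity of $E$.

We have $\mathcal F_\delta(W_\delta)\le\mathcal F_\delta(u_*)\to3Q_*$. Let $W$ be a weak limit of a subsequence of $W_\delta$, and let $m:=\min|W^{\rm o}|$, which is positive. Lemma~\ref{lem:expansion}, \eqref{eq:Gconv}, and Theorem~\ref{thm:limit}~(i) give
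\[
3Q_*\ge\limsup Q(W_\delta)+2Q_*/m\ge Q(W)+2Q_*/m\ge Q(W^{\rm e})+Q_*(m^2+2/m).
\]
Hence $W^{\rm e}=0$, $m=1$, and $W$ is a translate of $u_*$. By normalization $W=u_*$. Also $Q(W_\delta)\to Q(u_*)$, so the convergence is strong. In particular $\|W_\delta\|<N$ for small $\delta$.

The energy $\mathcal F_\delta$ is the maximum over $K_\delta$ of the smooth functions $\mathcal S_\delta+2Q_*G_\delta^{-1/2}$. Consider the differentials at $W_\delta$ of those functions that attain the maximum. They form a compact subset of $X^*$. Its closed convex hull contains $0$, since otherwise a separating vector would be a direction of descent. So $0$ is the barycentre of a probability measure on the maximizing pairs. Symmetrizing this measure and multiplying it by $Q_*d^{-3}$ gives (i) and (ii).

Any weak limit $\nu$ of the $\nu_\delta$ is $2\pi$-periodic. By (ii), it satisfies $DQ(u_*)h=2\int u_*\cdot h\,d\nu$ for all antiperiodic $h$. Take $h=\varphi u_*$ with $\varphi$ real and $2\pi$-periodic, and compare with Theorem~\ref{thm:limit}~(ii). This proves (iii).
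\end{proof}

We write $J_kW:=(W,W',\dots,W^{(k)})$. A family $f_\delta$ of functions of finitely many variables is called \emph{uniformly analytic} if, on any given bounded set, $f_\delta$ is real-analytic for small $\delta$ and converges with all derivatives as $\delta\to0$.

\begin{lemma}[Equilibrium equation]\label{lem:EL}
The functions $W_\delta''$ are uniformly Lipschitz, and $W_\delta'''$ is bounded in $BV$. In the sense of measures,
\begin{equation}\label{eq:EL}
dW_\delta'''=F_\delta(t,J_3W_\delta)\,dt+4\pi\big(V_\delta\,\mu_\delta\big)_1 .
\end{equation}
Here the index $1$ denotes the first marginal, and $F_\delta$ is uniformly analytic with limit $-2MW''-\re W$. The factor $V_\delta$ is a uniformly analytic function of $J_1W_\delta(t)$, $W_\delta(s)$, and $\delta^{-3/2}(s-t-2\pi)$, with limit $\frac12(W(t)-W(s))$.
\end{lemma}

\begin{proof}
For arbitrary $h\in W^{2,2}$ we have $D\Lambda_\delta(W_\delta)h=\mean{\phi_\delta\cdot h}$, where $\phi_\delta$ is a combination of $1$ and $e^{\pm it}$. These multipliers tend to zero. Indeed, for $h$ in the span of $1$ and $e^{\pm it}$ we have $h^{\rm o}=0$, and the translation invariant second variation at the circle does not couple $h$ to $u_*$.

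Now compute $D\mathcal S_\delta$ from the integrands of $E$ and $\LL$. The values $E(\g_{\delta W_\delta})$ and $\LL(\g_{\delta W_\delta})$, both equal to $4\pi+O(\delta^2)$, enter as constants. The terms of order $1/\delta$ cancel because the circle is stationary. Using \eqref{eq:G} and the symmetry of $\mu_\delta$, we obtain
\[
\int P_2\cdot h''+P_1\cdot h'+P_0\cdot h\,dt=4\pi\int\tilde V_\delta\cdot h(t)\,d\mu_\delta ,
\]
with $\tilde V_\delta$ of the form stated for $V_\delta$. The $P_k$ are uniformly analytic in $(t,J_2W_\delta)$ and at most quadratic in $W_\delta''$. The function $P_2$ is affine in $W_\delta''$, with a coefficient matrix that tends to the identity.

Thus $P_0$ and $P_1$ are bounded in $L^1$, and $P_2'-P_1$ is bounded in $BV$. It follows in turn that $P_2$, $W_\delta''$, and $P_1$ are bounded in $W^{1,1}$. Then $P_2'$ and $W_\delta'''$ are bounded in $BV$. Solving $P_2''-P_1'+P_0=4\pi(\tilde V_\delta\mu_\delta)_1$ for the highest derivative gives \eqref{eq:EL}. The limits are read off from $Q$ and \eqref{eq:Gconv}.
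\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Only uniqueness is left. Suppose that along a sequence $\delta\to0$ there are two distinct normalized minimizers $W$ and $\tilde W$. Let $d,\tilde d$ be their values of $d_\delta$, and let $\mu,\nu,\Lambda$ belong to $W$. Put $h:=\tilde W-W$ and $\eps:=\|h\|$. Then $\eps\to0$, $d,\tilde d\to1$, and $|\tilde d-d|\le C\eps$. By Lemma~\ref{lem:measure}~(i),
\begin{align*}
0=\mathcal F_\delta(\tilde W)-\mathcal F_\delta(W)
={}&\Lambda(\tilde W)-\Lambda(W)+\int\big(G_\delta(\tilde W)-\tilde d^2\big)\,d\mu\\
&+Q_*\Big(\frac{\tilde d^2-d^2}{d^3}+\frac2{\tilde d}-\frac2d\Big).
\end{align*}
The last bracket equals $(\tilde d-d)^2(\tilde d+2d)/(d^3\tilde d)$. Since $D\Lambda(W)=0$, Taylor's formula together with Lemma~\ref{lem:expansion} and \eqref{eq:Gconv} yields
\begin{equation}\label{eq:second}
Q(h)-\int|h^{\rm o}|^2d\nu+3Q_*(\tilde d-d)^2+\int\big(G_\delta(\tilde W)-\tilde d^2\big)\,d\mu=o(\eps^2).
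\end{equation}
The last integrand is non-negative, and its integral is $O(\eps^2)$.

Pass to a subsequence along which $h/\eps\to\hat h$ weakly in $W^{2,2}$ and strongly in $C^1$, and $(\tilde d-d)/\eps\to\hat d$. On the support of $\mu$ we have $G_\delta(W)=d^2$. There the last integrand in \eqref{eq:second} therefore equals
\[
2\eps\big(u_*(t)\cdot\hat h^{\rm o}(t)-\hat d\big)+o(\eps),
\]
uniformly. Hence $\mean{p_*|u_*\cdot\hat h^{\rm o}-\hat d|}=0$. Because $p_*>0$, it follows that $\hat h^{\rm o}=\hat d\,u_*+h_0$ with $u_*\cdot h_0\equiv0$.

Now drop the last term of \eqref{eq:second}, divide by $\eps^2$, and use weak lower semicontinuity. Since $u_*$ is in the kernel of $Q_p$, we get
\[
Q(\hat h^{\rm e})+Q_p(h_0)+3Q_*\hat d^2\le0 .
\]
By Theorem~\ref{thm:limit}~(iii), $\hat h^{\rm e}=0$, $\hat d=0$, and $\hat h\in\R u_*'$. The normalization gives $\mean{\hat h\cdot u_*'}=0$, so $\hat h=0$. Thus $h/\eps\to0$ in $C^1$, and \eqref{eq:second} shows that $h''/\eps\to0$ in $L^2$. This contradicts $\|h\|=\eps$.
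\end{proof}

\section{The contact set}\label{sec:contact}

So far the measure $\nu_\delta$ could have atoms or gaps, although its limit has neither. We exclude both by differentiating the distance between the strands four times.

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(iii)}]
Write $W=W_\delta$, $\nu=\nu_\delta$, and $G=G_\delta(W;\cdot)$.

\emph{Step 1: the nearest point map.} Since $W''$ is bounded, $G(t,\cdot)$ is strictly convex near $t+2\pi$. So it has a unique minimum point $\chi(t)=t+2\pi+\delta^2\varsigma(t)$ there. The function $\varsigma$ is bounded, by the proof of Lemma~\ref{lem:thickness}. With $s=\chi(t)$, the equation $\partial_sG=0$ reads
\begin{multline*}
(1+\delta R(t))\Big[(1+\delta R(s))\frac{\sin(\delta^2\varsigma)}{\delta^2}+\frac{2R'(s)}\delta\sin^2\frac{\delta^2\varsigma}2\Big]\\
=(W(t)-W(s))\cdot W'(s).
\end{multline*}
The left-hand side is analytic at $\delta=0$, where it equals $\varsigma$. Hence $\varsigma$ is a uniformly analytic function of $J_1W(t)$ and $J_1W(\chi(t))$. Differentiating and solving for $\chi'=1+\delta^2\varsigma'$, we see that $\chi'$ is a uniformly analytic function of $J_2W(t)$ and $J_2W(\chi(t))$, with limit $1$. In particular $\chi$ is a $C^1$-diffeomorphism.

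On the support of $\mu_\delta$ we have $s=\chi(t)$ and $t=\chi(s)$. So $\nu$ is invariant under $\chi$, and the last term of \eqref{eq:EL} is $4\pi V_\delta\,d\nu$. Here $V_\delta$ is now a function of $t$, and $V_\delta\to u_*$ uniformly.

The positive measures $\nu_\delta$ converge to a measure without atoms. Therefore the primitives of $V_\delta\,d\nu_\delta$ converge uniformly. By compactness in $BV$, the term $F_\delta(t,J_3W)$ converges in $L^1$. Since $W'''$ has mean zero, \eqref{eq:EL} shows that $J_3W_\delta\to J_3u_*$ uniformly.

\emph{Step 2: the distance function.} Let $D(t):=G(t,\chi(t))\ge d^2$. By \eqref{eq:G} and Step~1, $D'=\partial_tG(t,\chi(t))$ is a uniformly analytic function of $J_1W(t)$ and $J_1W(\chi(t))$. Its limit is the expression for $(|U|^2)'$, where $U:=\frac12(W(t)-W(t+2\pi))$.

By the chain rule, $D''$ and $D'''$ are uniformly analytic functions of the jets of order two and three, respectively, at $t$ and $\chi(t)$. Their limits are the expressions for $(|U|^2)''$ and $(|U|^2)'''$. Moreover, $D'''$ is affine in the third derivatives, with Lipschitz coefficients. We differentiate once more, in the sense of measures, and insert \eqref{eq:EL} at $t$ and at $\chi(t)$. Using the invariance of $\nu$, we obtain
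\begin{equation}\label{eq:D4}
dD'''=4\pi\mathcal K_\delta\,d\nu+\mathcal H_\delta\,dt,
\end{equation}
where $\mathcal K_\delta$ and $\mathcal H_\delta$ are uniformly analytic in $t$, $\chi(t)$, $J_3W(t)$, and $J_3W(\chi(t))$. The limits of these coefficients are found from $(|U|^2)''''=2U\cdot U''''+8U'\cdot U'''+6|U''|^2$. Since $|u_*|\equiv1$, Theorem~\ref{thm:limit}~(ii) gives
\[
\mathcal K_\delta\to2,\qquad\mathcal H_\delta\to-2p_*<0\qquad\text{uniformly on }\T .
\]

\emph{Step 3: the strands never separate.} The set $\{D=d^2\}$ is not empty. Suppose that its complement has a component $I$. Then $\nu(I)=0$, so $D''''<0$ on $I$ by \eqref{eq:D4}. Both $D-d^2$ and $D'$ vanish at the ends of $I$. Hence
\[
0>\int_I(D-d^2)\,D''''\,dt=\int_ID''^2\,dt,
\]
which is impossible. So $D\equiv d^2$, and $\chi\circ\chi$ is the identity.

\emph{Step 4: analyticity.} By \eqref{eq:D4}, $4\pi\,d\nu=-(\mathcal H_\delta/\mathcal K_\delta)\,dt$. Inserting this into \eqref{eq:EL}, we find that the triple $(J_3W,(J_3W)\circ\chi,\chi)$ solves an analytic system of ordinary differential equations. Hence $W$ and $\chi$ are analytic, and so is the arclength parametrization of $\g_{\delta W}$.

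By Lemma~\ref{lem:thickness}, the doubly critical chords of length $2\triangle$ are exactly those joining $t$ to $\chi(t)$. The midpoint curve $\frac12(\g_{\delta W}+\g_{\delta W}\circ\chi)$ is invariant under $\chi$, and it is $C^1$-close to the doubly covered circle. Its polar angle increases strictly, and by $2\pi$ on $[t,\chi(t)]$. So its image is an embedded, unknotted, analytic closed curve.
\end{proof}

\section{Symmetry breaking for five or more strands}\label{sec:breaking}

A rotation of order $b$ forces the strands to follow each other along one closed path in the cross-section. It is cheaper to bundle them in a compact cluster. The relevant quantity is the second moment of a packing of disks, cf.~\cite{GS}.

\begin{lemma}[Clusters with small second moment]\label{lem:cluster}
Let $a\ge5$. There are points $\xi_1,\dots,\xi_a\in\C$ with mutual distances at least $1$ such that
\[
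I:=\frac1a\sum_{l=1}^a|\xi_l|^2<I_a:=\frac1{4\sin^2(\pi/a)} .
\]
\end{lemma}

\begin{proof}
For $a=5$ take $0$, $\pm1$, and $\pm\frac12+\frac{\sqrt3}2i$, and move their centroid to the origin. Then $I=0.68<0.72<I_5$. For $a\ge6$ take the origin together with a regular $(a-1)$-gon of squared circumradius $\max\{1,I_{a-1}\}\le I_a$. Then $I\le(1-1/a)I_a$.
\end{proof}

\begin{lemma}[Non-symmetric competitors]\label{lem:competitor}
Let $a\ge5$, let $b$ be coprime to $a$ and sufficiently large, and put $\omega:=b/a$. There is a smooth $\tilde W\in X$ such that $\g_{\eps\tilde W}\in\TL(a,b)$ for small $\eps$,
\[
|\tilde W(t)-\tilde W(t+2\pi m)|\ge1\quad\text{for }0<m<a,\qquad\text{and}\qquad Q(\tilde W)<(\omega^2-1)^2I_a .
\]
\end{lemma}

\begin{proof}
Write $b=ka+j$ with $0<j<a$. The configuration space of $a$ points in the plane is connected. So we can deform $e^{ijt/a}$, through closed braids, into a smooth function $x:\T\to\C$ whose strands rest at the points $\xi_l$ for $t$ near $\pi+2\pi\Z$. Dilating the configuration while it moves, we keep all distances at least $1$. Compressing the motion into a short time interval, we achieve $\mean{|x|^2}<I_a$. Only finitely many functions $x$ are needed, one for each $j$.

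The function $e^{ikt}x$ is isotopic to $e^{ibt/a}$ through closed braids and has the same strand distances as $x$. Moreover,
\[
Q(e^{ikt}x)=k^4\mean{|x|^2}+O(k^3)<(\omega^2-1)^2I_a
\]
for large $k$. Finally remove the frequencies $0$ and $\pm1$. This does not change the differences between the strands, and it does not increase $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:breaking}]
Let $\vth=\delta^3$, and suppose that along a sequence $\delta\to0$ some minimizer $\g$ is invariant under a rotation of order $b$. Parametrize $\g$ as in the proof of Proposition~\ref{prop:location}. The symmetry group of the knot acts faithfully on $\T$ by isometries. Hence $\g(t+2\pi a/b)=O\g(t)$ for a rotation $O$.

The curve $\g^0$ in \eqref{eq:fourier} satisfies the same relation. So $\mathbf c$ lies on the axis of $O$, and $\mathbf a-i\mathbf b$ is an eigenvector of the linear part of $O$ with the non-real eigenvalue $e^{2\pi ia/b}$. Thus $\g^0$ is a round circle about this axis. In cylindrical coordinates about the axis, $\g=\g_{\delta W}$ with $W$ bounded and of period $2\pi/\omega$. After a dilation and a translation along the axis,
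\[
W=\sum_{j\ne0}W_je^{ij\omega t}\in X .
\]
As before, $d:=d_\delta(W)$ is bounded and bounded away from zero.

Since $\mean{z'^2-z^2}\ge0$ for the imaginary part $z$ of $W$, we have
\[
Q(W)\ge\mean{|W''+W|^2}=\sum(j^2\omega^2-1)^2|W_j|^2\ge(\omega^2-1)^2\sum j^2|W_j|^2 .
\]
Choose $m$ with $mb\equiv1$ modulo $a$. Then
\[
4d^2\ell^2\le\mean{|W(\cdot+2\pi m)-W|^2}=\sum4\sin^2\Big(\frac{\pi j}a\Big)|W_j|^2\le\frac1{I_a}\sum j^2|W_j|^2 .
\]
Hence $\mathcal S_\delta(W)\ge4d^2(\omega^2-1)^2I_a-o(1)$.

Take $\tilde W$ from Lemma~\ref{lem:competitor}, and choose $\lambda>1$ with $\lambda^2Q(\tilde W)<(\omega^2-1)^2I_a$. For small $\delta$, the function $2\lambda d\tilde W$ has a smaller value of $\mathcal S_\delta$ and a larger value of $d_\delta$ than $W$. By Lemma~\ref{lem:thickness}, the corresponding knot has both smaller $\LL E$ and smaller ropelength than $\g$. This contradicts minimality.

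Now let $b$ be prime, and suppose that a minimizer has more than two symmetries. Then one of them acts on $\T$ as a shift of prime order $m$. Torus knots are chiral, so this symmetry is a rotation, and its axis misses the knot. The periods of $\TL(a,b)$ are the divisors of $a$ and of $b$ \cite[Chapter~14]{BZ}. If $m$ divided $a$, the rotation would fix the ellipse $\g^0$ pointwise and would be the identity. So $m=b$, which we have excluded.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\subsection{Thicker wires}
The thresholds $\vth_0$ come from compactness arguments, and we have no explicit value for them. We do not know how far the analytic knots $\Gamma_\vth$ can be continued as minimizers. In particular, our results say nothing about the ropelength minimizing trefoil, which corresponds to $\vth\to\infty$.

\subsection{Three and four strands}
For $a=3$ and $a=4$ the regular polygon already minimizes the second moment, so Lemma~\ref{lem:cluster} has no analogue. We expect Theorem~\ref{thm:main}~(i) and~(ii) to hold for $a=3$. For $a=4$, all rhombi with unit sides have the same second moment, and lower-order terms should decide the question.

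\subsection{Other repulsive potentials}
We have used ropelength, as in the definition of elastic knots in \cite{GRM}. For the tangent-point energy $\mathrm{TP}_q$ of \cite{GiRM}, a formal blow-up replaces the obstacle $|u|\ge1$ by a bound on $\mean{|u|^{1-q}}$. The minimizer then no longer runs along a circle, and a different calibration would be needed. It would also be interesting to decide whether the $D_2$-symmetric critical trefoils found in \cite{GiRM} are saddle points.

\end{document}
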